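\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\A{{\mathbb A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\p{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cN{{\mathcal N}}
\newcommand\PGL{{\mathrm{PGL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\Aut{{\mathrm{Aut}}}
\newcommand\Sym{{\mathrm{Sym}}}
\newcommand\Hom{{\mathrm{Hom}}}
\DeclareMathOperator{\Ind}{Ind}

\title{Equivariant embeddings of smooth affine curves of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

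\begin{abstract}
We show that every complex smooth affine curve $\Gamma$ of genus one has an $\Aut(\Gamma)$-equivariant closed embedding into $\A^6$, and that $6$ is optimal. This answers a question of Blanc, Furter and Poloni. In any genus, we characterize the representations of dimension at least three and without reflections into which a given curve embeds. We deduce that dimension $k^2/2+O(k^{3/2})$ suffices for all curves of gonality $k$. The constant $1/2$ is optimal, although the growth is almost linear for odd $k$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Curves are irreducible, group actions are algebraic, and a $G$-module is a finite dimensional linear representation of $G$. The genus and the gonality of a smooth affine curve are those of its smooth completion.

An affine variety with an action of an algebraic group $G$ is isomorphic to a closed invariant subvariety of some $G$-module \cite[Proposition 1.12]{Borel}. For a smooth affine curve $\Gamma$ and $G\subset\Aut(\Gamma)$, let $m(\Gamma,G)$ be the least dimension of such a module, and put $m(\Gamma)=m(\Gamma,\Aut(\Gamma))$. The group $\Aut(\Gamma)$ is finite unless $\Gamma$ is $\A^1$ or $\A^1\setminus\{0\}$.

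When no group acts, three dimensions are always enough \cite[Theorem 1]{Srinivas}. Blanc, Furter and Poloni \cite{BFP} posed the problem of computing $m(\Gamma)$. They proved that $m(\Gamma)\le 3$ for rational curves, that this bound is attained, and that no bound holds for all curves. They asked whether there is a bound in genus one and, if so, what the best one is. Our first result gives the answer.

\begin{theorem}\label{Thm1}
Let $E$ be an elliptic curve. Put $m_E=6$ if $j(E)=0$, and $m_E=4$ otherwise. Every smooth affine curve $\Gamma$ with completion $E$ satisfies $m(\Gamma)\le m_E$. The curve $\Gamma=E\setminus E[3]$ has no $\Aut(\Gamma)$-equivariant closed embedding into $\A^m$ with $m<m_E$, for any action on $\A^m$, linear or not.
\end{theorem}

The construction in \cite{BFP} uses equivariant endomorphisms of $\p^1$. We replace it by a criterion that does not depend on the genus. Let a finite group $G$ act faithfully on a smooth curve $C$, affine or projective. We call a $G$-module $V$ \emph{admissible} for $C$ if the following conditions hold.
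\begin{enumerate}
\item[(A1)] For each $p\in C$, some vector of $V$ has stabilizer equal to the stabilizer $G_p$.
\item[(A2)] For each $p\in C$, the $G_p$-module $T_pC$ occurs in $V$.
\item[(A3)] If $G$ fixes two distinct points of $C$, then $V^G\neq0$.
\end{enumerate}
Let $r(C,G)$ be the least dimension of an admissible module. This number depends only on the topological type of the action. By a \emph{reflection} we mean an element of $G$ whose fixed space in $V$ is a hyperplane.

\begin{theorem}\label{Thm2}
Let $G$ be a finite group of automorphisms of a smooth affine curve $\Gamma$, and let $V$ be a $G$-module of dimension at least $3$ without reflections. There is a $G$-equivariant closed embedding $\Gamma\to V$ if and only if $V$ is admissible. Consequently,
\[r(\Gamma,G)\le m(\Gamma,G)\le\max\{3,\,r(\Gamma,G)+1\}.\]
\end{theorem}

If $r(\Gamma,G)\ge2$, this leaves two possible values for $m(\Gamma,G)$. We do not decide between them in general, but we show that topology cannot do so. For each $n\ge3$ there are two curves, diffeomorphic equivariantly for their full automorphism groups, with $m(\Gamma_1)=n$ and $m(\Gamma_2)=n+1$ (Proposition~\ref{Prop:PlusOne}). In particular, the hypothesis on reflections cannot be dropped.

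Rational curves are the curves of gonality one, and the theorem of \cite{BFP} turns out to have a counterpart in every gonality. Let $M(k)$ be the supremum of $m(\Gamma)$ over all smooth affine curves of gonality $k$, so that $M(1)=3$. For $k\geq 2$, neither the genus nor the order of $\Aut(\Gamma)$ is bounded on this class. We write $\varphi$ for Euler's function.

\begin{theorem}\label{Thm3}
The numbers $M(k)$ are finite. More precisely:
\begin{enumerate}
\item $M(2)=9$.
\item $M(k)\le \frac12k^2+60k^{3/2}$ for all $k$. If $k\ge4$ is a power of $2$, some curve $\Gamma$ of gonality $k$ has no $\Aut(\Gamma)$-equivariant closed embedding into $\A^m$ with $m<\frac12k^2$, for any action on $\A^m$.
\item If $k$ is even, then $M(k)\ge\frac k2\,\varphi(\frac k2)$. If $k\ge3$ is odd, then
\[\varphi(k)\le M(k)\le60k\sqrt{\log_2k}.\]
\end{enumerate}
\end{theorem}

Thus $\limsup M(k)/k^2=1/2$. Moreover $M(k)=k^{2+o(1)}$ along the even integers, whereas $M(k)=k^{1+o(1)}$ along the odd ones.

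Equivariant embeddings have a long history in other categories. We refer to Mostow \cite{Mostow} for compact transformation groups, to Heinzner \cite{Heinzner} for Stein spaces, and to \cite{Wang,WangWang} for the dimension of equivariant embeddings of closed surfaces into real Euclidean spaces. The proof of Theorem~\ref{Thm2} is a general position argument, as in the theorem of Whitney, its equivariant version \cite{Wasserman} and its algebraic version \cite{Srinivas}. The use of Smith theory against non-linear actions follows \cite{DKW} and \cite{BFP}. Lemma~\ref{Lem:Reduction} adapts an argument that Poonen \cite{Poonen} applies to Galois conjugates.

\medskip

Theorem~\ref{Thm2} is proved in Section~\ref{Sec:Criterion} and Theorem~\ref{Thm1} in Section~\ref{Sec:GenusOne}. In Section~\ref{Sec:Coverings} we map a curve of given gonality equivariantly onto a curve of bounded genus, and lift admissible modules along this map. This gives the upper bounds of Theorem~\ref{Thm3} in Section~\ref{Sec:Gonality} (Corollary~\ref{Coro:Upper}). The lower bounds come from the explicit curves of Section~\ref{Sec:Examples} (Propositions~\ref{Prop:Nine} and~\ref{Prop:Lower}).

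\section{Embeddings into modules without reflections}\label{Sec:Criterion}

In this section, $\Gamma$ is a smooth affine curve with completion $X$, and $G\subset\Aut(\Gamma)$ is finite. Note that an admissible module is faithful, and stays admissible when a summand is added. A module that is admissible for $X$ is admissible for $\Gamma$.

\begin{lemma}\label{Lem:Interpolation}
Let $V\ne0$ be a $G$-module. There is a finite dimensional vector space $L$ of $G$-equivariant morphisms $\Gamma\to V$ with the following properties.
\begin{enumerate}
\item If $p,q\in\Gamma$ lie in distinct orbits, then $f\mapsto(f(p),d_pf,f(q),d_qf)$ maps $L$ onto
\[V^{G_p}\oplus\Hom_{G_p}(T_p\Gamma,V)\oplus V^{G_q}\oplus\Hom_{G_q}(T_q\Gamma,V).\]
\item Some element of $L$ has a pole at every point of $X\setminus\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $\Gamma$ equivariantly into some $G$-module. Let $R_\nu\subset\cO(\Gamma)$ consist of the restrictions of the polynomials of degree at most $\nu$, where $\nu\ge4|G|$, and put $L=(R_\nu\otimes V)^G$. The first order neighbourhood $Z$ of $Gp\cup Gq$ in $\Gamma$ has length at most $4|G|$, so $R_\nu\to\cO(Z)$ is onto. Taking invariants is exact, so $L\to(\cO(Z)\otimes V)^G$ is onto. This is (1).

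Choose a regular function on $\Gamma$ with a pole at every point of $X\setminus\Gamma$, and let $h$ be the product of its translates by $G$. If $f\in L$ is non-zero and $n$ is large, then $h^nf$ is equivariant and has a pole at each of these points. Increasing $\nu$ gives (2).
\end{proof}

\begin{thm}\label{Thm:Criterion}
If $\Gamma$ has an equivariant closed embedding into a $G$-module $V$, then $V$ is admissible. The converse holds if $\dim V\ge3$ and $G$ contains no reflection of $V$.
\end{thm}

\begin{proof}
An equivariant embedding preserves stabilizers, and is injective on points and on tangent spaces. This gives the first assertion.

For the converse, take $L$ as in Lemma~\ref{Lem:Interpolation}. We show that a general $f\in L$ is a closed embedding. Let $\Sigma\subset\Gamma$ be the finite set of points with non-trivial stabilizer.

Let $p\in\Sigma$. The pair $(f(p),d_pf)$ is general in $V^{G_p}\oplus\Hom_{G_p}(T_p\Gamma,V)$. Hence $G_{f(p)}=G_p$ by (A1), and $d_pf\ne0$ by (A2). Let $q\in\Sigma$ lie in another orbit. Then $f(p)\neq f(q)$, unless $V^{G_p}=V^{G_q}=0$. In that case (A1) would give $G_p=G_q=G$, contradicting (A3).

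Now consider the following conditions on $f$, for $p,q\in\Gamma\setminus\Sigma$:
\begin{enumerate}
\item[(a)] $f(p)\in V^g$, for a given $g\in G\setminus\{1\}$;
\item[(b)] $d_pf=0$;
\item[(c)] $f(p)=f(q)$, where $q\notin Gp$.
\end{enumerate}
For fixed points, each of them defines a linear subspace of $L$, whose codimension is given by Lemma~\ref{Lem:Interpolation}. It is at least $2$ in (a), since $V$ is faithful and has no reflections. It is $\dim V\ge3$ in (b) and (c). The points vary in a curve in (a) and (b), and in a surface in (c). So each of the corresponding incidence varieties has dimension less than $\dim L$, and a general $f$ satisfies none of these conditions at any point.

It follows that $f$ is an immersion and that $G_{f(p)}=G_p$ for all $p\in\Gamma$. The latter equality shows that $f$ is injective on each orbit, and that $f(\Sigma)$ does not meet $f(\Gamma\setminus\Sigma)$. All other pairs of points were separated above, so $f$ is injective. Finally, the elements of $L$ that are regular at a given point of $X\setminus\Gamma$ form a proper subspace. Thus $f$ has a pole at each such point, which means that $f$ is proper. A proper injective immersion is a closed embedding.
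\end{proof}

\begin{corollary}\label{Coro:PlusOne}
We have $r(\Gamma,G)\le m(\Gamma,G)\le\max\{3,r(\Gamma,G)+1\}$. If $G$ is perfect and $r(\Gamma,G)\ge3$, then $m(\Gamma,G)=r(\Gamma,G)$.
\end{corollary}

\begin{proof}
A reflection has determinant different from $1$. So if $V$ is admissible, Theorem~\ref{Thm:Criterion} applies to $V\oplus(\det V)^{-1}$, with a trivial summand added if the dimension is less than $3$. If $G$ is perfect, it applies to $V$ itself as soon as $\dim V\geq 3$.
\end{proof}

This proves Theorem~\ref{Thm2}. For groups of prime power order, the lower bound also holds for non-linear actions.

\begin{lemma}\label{Lem:Smith}
Let $G$ act on $\A^m$, and let $\Gamma\subset\A^m$ be an equivariant closed embedding. Let $P$ be a normal subgroup of $G$ of prime power order. There is a $P$-module $V$ of dimension $m$ which is admissible for the action of $P$ on $\Gamma$, and whose isomorphism class is invariant under conjugation by $G$.
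\end{lemma}

\begin{proof}
For a subgroup $H\subset P$, let $F_H\subset\A^m$ be its fixed locus. It is smooth, with tangent space $(T_z\A^m)^H$ at $z$. By Smith theory it is acyclic modulo a prime \cite[Chapter III, Theorem 7.11]{Bredon}, hence non-empty and connected. So $F_H$ is irreducible, and the isomorphism class of the $H$-module $T_z\A^m$ does not depend on $z\in F_H$.

Choose $o\in F_P$ and put $V=T_o\A^m$. The class of $V$ is $G$-invariant, because $G$ preserves $F_P$. Let $p\in\Gamma$ and $H=P_p$. Both $o$ and $p$ lie in $F_H$, which gives (A2). If $g\in P$ fixes $V^H$ pointwise, then $F_{\langle H,g\rangle}\subset F_H$ have the same dimension. They are therefore equal, and $g$ fixes $p$. So a general vector of $V^H$ has stabilizer $H$, which is (A1). If $F_P$ contains two points, then it has positive dimension, and (A3) follows.
\end{proof}

\section{Embeddings of curves of genus one}\label{Sec:GenusOne}

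Let $E$ be an elliptic curve and let $G$ be a finite group of automorphisms of the underlying curve. The translations in $G$ form a normal subgroup $T$, which is abelian and generated by two elements. The quotient $G/T$ is the group $\mu_d$ of $d$-th roots of unity, with $d\in\{1,2,3,4,6\}$, and it acts on $T\subset E$ by multiplication. The values $d=3$ and $d=6$ occur only if $j(E)=0$.

\begin{proposition}\label{Prop:GenusOne}
There is a $G$-module without reflections which is admissible for $E$ and has dimension $3,4,3,4,6$ for $d=1,2,3,4,6$ respectively.
\end{proposition}

\begin{proof}
Let $\chi_1,\chi_2$ generate the character group $\widehat T$. If $d=1$, the action on $E$ is free, and the module $\chi_1\oplus\chi_2\oplus(\chi_1\chi_2)^{-1}$ is suitable.

If $d=2$, put $S=\chi_1\oplus\chi_2$. If $d\ge3$, the ring $R=\Z[\mu_d]$ is principal, so $E\cong\C/R$ and $T\cong R/(\alpha)$ for some $\alpha\ne0$. The $R$-module $\widehat T$ has the same order and the same annihilator as $T$, so it is cyclic too. We then let $S$ be a character that generates it. In both cases we set
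\[V=\Ind_T^GS=\bigoplus_{u\in\mu_d}V_u.\]
This module has the announced dimension. The group $T$ preserves each $V_u$, and $G/T$ permutes these summands simply transitively. The characters of $T$ that occur in $V$ generate the group $\widehat T$, so $T$ acts faithfully.

Let $p\in E$ and $H=G_p$. As $H\cap T=1$, the group $H$ permutes the summands freely. Hence $V$ is a multiple of the regular representation of $H$, which gives (A2) and (A3). For (A1), we must show that an element $g$ fixing $V^H$ pointwise lies in $H$. Such an element fixes $\sum_{h\in H}hv$ for all $u$ and all $v\in V_u$. Comparing the non-zero components, we get $g\in HT$, so we may assume that $g\in T$. Then $g$ fixes each component of these sums, hence all of $V$, and $g=1$.

It remains to exclude reflections. If $g$ has order $n\ge2$ in $G/T$, then $\dim V^g\le(\dim V)/n$. This is at most $\dim V-2$, since either $\dim V\ge4$ or $\dim V=n=3$. An element $t\in T$ has determinant $(\det S)(\sum_{u\in\mu_d}ut)=1$.
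\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
The upper bound follows from Proposition~\ref{Prop:GenusOne} and Theorem~\ref{Thm:Criterion}.

Let $\Gamma=E\setminus E[3]$, so that $\Aut(\Gamma)=T\rtimes\Aut(E,0)$ with $T=E[3]$. Suppose that $\Gamma$ embeds equivariantly into $\A^m$. Lemma~\ref{Lem:Smith} gives a faithful $T$-module of dimension $m$ whose set of characters is invariant under $\Aut(E,0)$. This set generates $\widehat T\cong(\Z/3\Z)^2$ and is closed under inversion, so $m\ge4$. If $j(E)=0$, then $\widehat T\cong\Z[\mu_6]/(3)$ is a local ring with nine elements, and our set is not contained in its maximal ideal. The six units form one orbit of $\mu_6$, so $m\ge6$.
\end{proof}

\begin{example}
For $j(E)=0$, the curve $E\setminus E[3]$ is given in $\p^2$ by $x_0^3+x_1^3+x_2^3=0$ and $x_0x_1x_2\ne0$. Its $54$ automorphisms permute the coordinates and multiply them by cube roots of unity. The six functions $x_i/x_j$, $i\ne j$, define an equivariant closed embedding of the least possible dimension.
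\end{example}

\begin{remark}
If $d\ge3$ and $|T|>12$, then $m(\Gamma,G)=d$ for every $G$-invariant affine curve $\Gamma\subset E$. Indeed, a character of $T$ with non-trivial stabilizer in $\mu_d$ is killed by $2$ or by $\sqrt{-3}$. Since $\widehat T$ is a cyclic $R$-module, these characters generate a subgroup of order at most $12$. So every faithful $G$-module contains an orbit of $d$ characters of $T$.
\end{remark}

\section{Equivariant coverings and admissible modules}\label{Sec:Coverings}

In this section and the next, $X$ is a smooth projective curve of gonality $k$ and $G\subset\Aut(X)$ is finite. We use the Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Stichtenoth}: if a function field in one variable is generated by two subfields of genera $g_1,g_2$, over which it has degrees $n_1,n_2$, then its genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.

\begin{lemma}\label{Lem:Reduction}
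There is a $G$-equivariant morphism $\pi\colon X\to Y$ onto a smooth projective curve, whose degree $e$ divides $k$, such that $g(Y)\le(k/e-1)^2$. If $g(Y)=0$, then $k=e$. If $g(Y)=1$, then $k=2e$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_n$ be the translates by $G$ of a rational function of degree $k$. Put $F_i=\C(f_1,\dots,f_i)$. The degree of $F_i$ over $\C(f_j)$ is $u_i=k/[\C(X):F_i]$ for each $j\le i$. We claim that $g(F_i)\le(u_i-1)^2$. This is clear for $i=1$. Writing $a=[F_{i+1}:F_i]$, we have $u_{i+1}=au_i$, and by induction
\[g(F_{i+1})\le a(u_i-1)^2+(a-1)(au_i-1)\le(au_i-1)^2.\]
We take for $Y$ the curve with function field $F_n$. Its gonality is at most $k/e$, because of $f_1$, and at least $k/e$, because $X$ has gonality $k$. This gives the last two assertions.
\end{proof}

We fix such a morphism $\pi$. Let $K$ be the kernel of the action of $G$ on $Y$, and put $\bar G=G/K$. The order of $K$ divides $e$. Consider the $G$-equivariant vector bundle
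\[\cN=(\pi_*\cO_X/\cO_Y)^\vee\]
of rank $e-1$ on $Y$. Its fibre $\cN_y$ is the space of linear forms on $\cO(X_y)$ that vanish on the constants, where $X_y$ is the scheme-theoretic fibre of $\pi$. As $Y$ is connected, the isomorphism class of the $K$-module $\cN_y$ does not depend on $y$. This module is faithful, since $K$ acts freely on a general fibre of $\pi$.

\begin{lemma}\label{Lem:Lift}
Let $W$ be a $\bar G$-module that is admissible for $Y$. Let $U$ be a $G$-module such that, for each $y\in Y$, every irreducible $G_y$-submodule of $\cN_y$ occurs in $U$. Then $W\oplus U$ is admissible for $X$.
\end{lemma}

\begin{proof}
Let $x\in X$ and $y=\pi(x)$, and let $\mathrm{ev}_x$ be the evaluation at $x$ on $\cO(X_y)$. Subtracting from $\mathrm{ev}_x$ its average under $G_y$, we obtain an element of $\cN_y$ whose stabilizer in $G_y$ is $G_x$. Thus each $g\in G_y\setminus G_x$ moves a $G_x$-fixed vector in some irreducible summand of $\cN_y$, hence in $U$. A general $u\in U^{G_x}$ therefore satisfies $G_u\cap G_y=G_x$. If $w\in W$ has stabilizer $G_y$, then $(w,u)$ has stabilizer $G_x$. This is (A1).

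If $\pi$ is unramified at $x$, the $G_x$-module $T_xX\cong T_yY$ occurs in $W$. Otherwise $T_xX=T_xX_y$, and this space of derivations is a $G_x$-submodule of $\cN_y$, so it occurs in $U$. This is (A2).

Let $x\ne x'$ be fixed by $G$. If $\pi(x)\ne\pi(x')$, then $W^G\ne0$. Otherwise $\mathrm{ev}_x-\mathrm{ev}_{x'}$ is a non-zero $G$-invariant element of $\cN_{\pi(x)}$, and $U^G\ne0$. This is (A3).
\end{proof}

We will also need to treat points one at a time.

\begin{lemma}\label{Lem:Greedy}
Let $x\in X$, and let $H\subset G$ be a subgroup containing $G_x$. There is a set of at most $1+\log_2[H:G_x]$ irreducible $G$-modules with the following property. Any $G$-module $V$ in which they all occur satisfies {\rm(A2)} at $x$, and contains a vector $v$ with $G_v\cap H=G_x$.
\end{lemma}

\begin{proof}
For (A2), take one irreducible summand of $\Ind_{G_x}^GT_xX$. Each $g\notin G_x$ moves a $G_x$-fixed vector of $\C[G/G_x]$, hence of some irreducible $G$-module. So we can choose irreducible modules $S_1,S_2,\dots$ such that the subgroups
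\[H_i=\{h\in H\mid h\text{ fixes }S_1^{G_x},\dots,S_i^{G_x}\text{ pointwise}\}\]
decrease strictly from $H_0=H$ until they reach $G_x$. This takes at most $\log_2[H:G_x]$ steps. A general $v\in V^{G_x}$ then has the required stabilizer.
\end{proof}

\section{Upper bounds in terms of the gonality}\label{Sec:Gonality}

We keep the notation of Section~\ref{Sec:Coverings}, and let $\Gamma\subset X$ be a $G$-invariant affine curve. We treat in turn the cases $g(Y)=0$, $g(Y)\ge2$ and $g(Y)=1$.

\begin{proposition}\label{Prop:BaseZero}
If $g(Y)=0$, then $m(\Gamma,G)\le6k-3$.
\end{proposition}

\begin{proof}
Here $e=k$. We can identify $Y=\p^1$ with the unit sphere of $\R^3$ so that $\bar G$ acts by rotations. Then $W=\R^3\otimes\C$ is admissible for $Y$; this is the module used in \cite{BFP}. The elements of $G\setminus K$ have a fixed space of codimension $2$ in $W$.

We will find a module $U$ as in Lemma~\ref{Lem:Lift}, of dimension at most $6(k-1)$, which contains two copies of the faithful $K$-module $\cN_y$. Then $W\oplus U$ is admissible and has no reflections, and Theorem~\ref{Thm:Criterion} concludes.

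Suppose first that $\bar G$ is cyclic or dihedral. It preserves a pair of points $\{0,\infty\}$, and we take $U=\cN_0\oplus\cN_\infty$. The condition of Lemma~\ref{Lem:Lift} is clear if $y\in\{0,\infty\}$ or if $G_y=K$. Otherwise $G_y$ exchanges $0$ and $\infty$, and $G_y\cap G_0=K$. As a $G_y$-module, $U$ is then isomorphic to $\Ind_K^{G_y}\cN_0\cong\Ind_K^{G_y}\cN_y$, which contains $\cN_y$.

Suppose now that $\bar G$ is $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, so that $[G_y:K]\le5$ for all $y$. The double cover $\tilde G=G\times_{\PGL(2,\C)}\SL(2,\C)$ of $G$ acts on $\cN$, on $\cO(1)$ and on $\C^2$. The Harder--Narasimhan filtration of $\cN$ is invariant. Its graded pieces are of the form $\cO(a)\otimes U_a$, where $U_a$ is a $\tilde G$-module on which $(1,-1)$ acts by $(-1)^a$. Put
\[U=\bigoplus_{a\text{ even}}U_a\otimes\Sym^4\C^2\ \oplus\ \bigoplus_{a\text{ odd}}U_a\otimes\Sym^5\C^2.\]
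The element $(1,-1)$ acts trivially, so $U$ is a $G$-module. It has dimension at most $6(k-1)$ and contains five copies of the $K$-module $\cN_y$. Let $\lambda$ be the character of $\tilde G_y$ on the fibre $\cO(1)_y$. Then $\cN_y\cong\bigoplus_a\lambda^a\otimes U_a$, and the characters of $\tilde G_y$ in $\Sym^n\C^2$ are $\lambda^n,\lambda^{n-2},\dots,\lambda^{-n}$. As $\lambda^2$ has order at most $5$, this list contains $\lambda^a$ whenever $n\ge4$ and $n\equiv a\pmod2$. Hence $\cN_y$ occurs in $U$.
\end{proof}

\begin{proposition}\label{Prop:BaseTwo}
If $g(Y)\ge2$, then $k\geq 3$ and $m(\Gamma,G)\le60k\sqrt{\log_2k}$.
\end{proposition}

\begin{proof}
Put $\gamma=g(Y)-1$. Lemma~\ref{Lem:Reduction} gives $k\ge3$ and $e^2\gamma\le k^2$. Let $s$ be the number of branch points of $Y\to Y/\bar G$. We have $|\bar G|\le84\gamma$ by the Hurwitz bound, and $2\gamma\ge|\bar G|(s/2-2)$ by the Riemann--Hurwitz formula. Hence
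\[(s+1)|\bar G|\le424\gamma\qquad\text{and}\qquad|G|\le e|\bar G|\le84k^2.\]

Conditions (A1) and (A2) at $x$ depend only on the conjugacy class of the pair formed by $G_x$ and its character on $T_xX$. Let $t$ be the number of these classes. The points with $G_x\not\subset K$ form at most $se$ orbits. For the other points, the pair is determined by the generator of $G_x$ that acts on $T_xX$ by $\exp(2\pi\mathbf i/|G_x|)$, which is an element of $K$. So $t\le(s+1)e$, and $t|G|\le424k^2$.

Apply Lemma~\ref{Lem:Greedy} with $H=G$ to each class. We obtain at most $t(1+\log_2|G|)$ distinct irreducible modules. Their sum becomes admissible when we add a trivial line. The squares of their dimensions add up to at most $|G|$, so the Cauchy--Schwarz inequality gives
\[r(X,G)\le1+\sqrt{t|G|(1+\log_2|G|)}\le1+k\sqrt{424\log_2(168k^2)}.\]
Since $168k^2\le k^7$ and $424\cdot7<55^2$, the result follows from Corollary~\ref{Coro:PlusOne}.
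\end{proof}

Assume now that $g(Y)=1$. Let $G^0\subset G$ be the preimage of the group of translations in $\bar G$; its index is at most $6$. Let $\varepsilon$ be the exponent of $K/[K,K]$. We use two facts on a normal subgroup $A$ of a finite group $J$ \cite[Corollaries 11.22 and 11.29]{Isaacs}. If $J/A$ is cyclic, every $J$-invariant irreducible representation of $A$ extends to $J$. An irreducible representation of $J$ whose dimension is prime to $[J:A]$ remains irreducible on $A$.

\begin{lemma}\label{Lem:Clifford}
\begin{enumerate}
\item There is a $G^0$-module of dimension at most $\varepsilon|K|$ in which all irreducible $K$-modules occur.
\item If $K$ is abelian, every irreducible $G$-module has dimension at most $6|K|$.
\item Let $K$ be abelian. Let $\Theta$ be the set of its faithful characters if $K$ is cyclic, and the set of all its characters otherwise. There is a $G$-module of dimension at most $2|K|^2$ in which all elements of $\Theta$ occur.
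\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\colon K\to\GL(S)$ be an irreducible representation, of dimension $n_\theta$. Let $J\subset G$ be the stabilizer of its isomorphism class, and put $A=J\cap G^0$. As $A/K$ is a group of translations, we can write $A=\langle K,a,b\rangle$ with $c=[a,b]\in K$. Choose $\alpha,\beta\in\GL(S)$ such that
\[\theta(a\kappa a^{-1})=\alpha\theta(\kappa)\alpha^{-1},\qquad\theta(b\kappa b^{-1})=\beta\theta(\kappa)\beta^{-1}\qquad(\kappa\in K).\]
By Schur's lemma, $\theta(c)=\xi[\alpha,\beta]$ for a scalar $\xi$. Taking determinants, we see that $\xi$ is a root of unity whose order $f_\theta$ divides $n_\theta\varepsilon$.

Let $\rho$ be an irreducible representation of $A$ in which $\theta$ occurs. Its space is $S\otimes Q$, where $K$ acts on the first factor only, and we have $\rho(a)=\alpha\otimes\alpha'$ and $\rho(b)=\beta\otimes\beta'$. The operators $\alpha',\beta'$ act irreducibly on $Q$ and satisfy $[\alpha',\beta']=\xi$. So $(\beta')^{f_\theta}$ is a scalar, and if $v$ is an eigenvector of $\alpha'$, the vectors $(\beta')^iv$ with $0\le i<f_\theta$ form a basis of $Q$. Thus
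\[\dim\rho=n_\theta f_\theta.\]

$(1)$ The module $\Ind_A^{G^0}\rho$ has dimension $[G^0:A]n_\theta f_\theta$, and contains the $[G^0:A]$ conjugates of $\theta$ under $G^0$. Taking one such module for each orbit, we get total dimension $\sum_\theta n_\theta f_\theta\le\varepsilon\sum_\theta n_\theta^2=\varepsilon|K|$.

$(2)$ Now $\theta$ is a character, $K$ acts in $\rho$ by scalars, and $\theta(c)=\xi$. For $g\in G^0$, we have $gag^{-1}\in aK$ and $gbg^{-1}\in bK$, so $\rho(gcg^{-1})=\rho(c)$. Hence all conjugates of $\theta$ under $G^0$ take the same value at $c$. The order of $c$ is at least $f_\theta$, so there are at most $|K|/f_\theta$ such conjugates. It follows that
\[\dim\Ind_A^G\rho=[G:G^0][G^0:A]f_\theta\le6|K|.\]
Every irreducible $G$-module occurs in a module of this form.

$(3)$ Put $\delta_\theta=1$ if some $\rho$ as above extends to $J$, and $\delta_\theta=[J:A]$ otherwise. Inducing to $G$ the extension in the first case, and $\rho$ in the second, we get a module of dimension $[G:J]\delta_\theta f_\theta$ that contains the $[G:J]$ conjugates of $\theta$. So all elements of $\Theta$ occur in a module of dimension at most $\varepsilon\sum_{\theta\in\Theta}\delta_\theta$. The group $J/A$ is cyclic of order $1$, $2$, $3$, $4$ or $6$. We show that $\delta_\theta=1$ in two situations.

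Suppose that $[J:A]=6$. A generator $\sigma$ of $J/A$ acts on $A/K$ by a primitive sixth root of unity $\zeta$. As $1-\zeta=\zeta^{-1}$, the map $\mu\mapsto\mu/\mu^\sigma$ is a bijection of the character group of $A/K$. Both $\rho$ and $\rho^\sigma$ occur in $\Ind_K^A(\rho|_K)=\rho\otimes\C[A/K]$, so $\rho^\sigma\cong\lambda\otimes\rho$ for a character $\lambda$ of $A/K$. Write $\lambda=\mu/\mu^\sigma$. Then $\mu\otimes\rho$ is $J$-invariant, and extends to $J$.

Suppose that $[J:A]$ is a power of a prime $\ell$ not dividing $|K|$. Let $P$ be a Sylow $\ell$-subgroup of $J$. Extend $\theta$ to $K\rtimes P$, trivially on $P$, and induce to $J$. The resulting module has dimension prime to $\ell$, hence so has one of its irreducible summands. This summand is irreducible on $A$, and $K$ acts on it by $\theta$, so $\delta_\theta=1$.

Thus $\delta_\theta\le4$ in all cases. If $K$ is not cyclic, then $\varepsilon\le|K|/2$ and we are done. If $K$ is cyclic of order $n$, then $\varepsilon=n$ and $|\Theta|=\varphi(n)$, so it suffices to see that $\delta_\theta\varphi(n)\le2n$. This is clear if $\delta_\theta\le2$. If $\delta_\theta=3$, then $3$ divides $n$ and $\varphi(n)\le2n/3$. If $\delta_\theta=4$, then $n$ is even and $\varphi(n)\le n/2$.
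\end{proof}

\begin{proposition}\label{Prop:BaseOne}
If $g(Y)=1$, then $m(\Gamma,G)\le\frac12k^2+25k^{3/2}$.
\end{proposition}

\begin{proof}
Here $k=2e$. By Proposition~\ref{Prop:GenusOne}, there is a $\bar G$-module $W$ of dimension at most $6$ that is admissible for $Y$.

Suppose first that $|K|<e$ or that $K$ is not abelian. Then $\varepsilon|K|\le e^2/3$. In the first case, this follows from $|K|\le e/2$. In the second, it follows from $\varepsilon\le|K|/3$: otherwise $[K,K]$ would have order $2$, hence be central, with cyclic quotient, and $K$ would be abelian. Let $U^0$ be the module of Lemma~\ref{Lem:Clifford}(1), and put $U=\Ind_{G^0}^GU^0$. For each $y\in Y$ we have $G_y\cap G^0=K$. So $U$ contains the $G_y$-module $\Ind_K^{G_y}U^0$, in which all irreducible $G_y$-modules occur. Lemma~\ref{Lem:Lift} gives $r(X,G)\le2e^2+6$.

Suppose now that $K$ is abelian of order $e$, so that $Y=X/K$. The morphism $Y\to Y/\bar G$ has at most four branch points. Hence the points $x\in X$ with $G_{\pi(x)}\ne K$ form at most four orbits. Let $V$ be the sum of $W$, of a trivial line, and of the following modules:
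\begin{enumerate}
\item[(a)] the module of Lemma~\ref{Lem:Clifford}(3);
\item[(b)] if $K$ is cyclic, for each subgroup $K'\subset K$, an irreducible $G$-module containing a character of $K$ with kernel $K'$;
\item[(c)] for one point $x$ in each of the above orbits, the modules of Lemma~\ref{Lem:Greedy} with $H=G_{\pi(x)}$.
\end{enumerate}
For every $x$, some vector of $W$ has stabilizer $G_{\pi(x)}$. Together with (c), this gives (A1) and (A2) when $G_{\pi(x)}\ne K$. Let $G_{\pi(x)}=K$. Then $G_x$ is the intersection of the kernels of some characters of $K$ occurring in (a) or (b), which gives (A1). The character of $G_x$ on $T_xX$ is faithful, so it extends to an element of $\Theta$, which gives (A2). Condition (A3) is clear. Thus $V$ is admissible.

There are at most $2\sqrt e$ modules in (b). Since $[G_{\pi(x)}:G_x]\le e$, there are at most $4(1+\log_2e)\le8\sqrt e$ in (c). Each has dimension at most $6e$ by Lemma~\ref{Lem:Clifford}(2). So $r(X,G)\le2e^2+60e^{3/2}+7$.

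In both cases, Corollary~\ref{Coro:PlusOne} gives $m(\Gamma,G)\le2e^2+68e^{3/2}\le\frac12k^2+25k^{3/2}$.
\end{proof}

\begin{corollary}\label{Coro:Upper}
We have $M(2)\le9$, and $M(k)\le\frac12k^2+60k^{3/2}$ for all $k$. If $k\ge3$ is odd, then $M(k)\le60k\sqrt{\log_2k}$.
\end{corollary}

\begin{proof}
The case $k=1$ is \cite[Theorem 1]{BFP}. For $k\ge2$, the group $G=\Aut(\Gamma)$ is finite, and we apply Propositions~\ref{Prop:BaseZero}, \ref{Prop:BaseTwo} and~\ref{Prop:BaseOne}. By Lemma~\ref{Lem:Reduction}, the case $g(Y)=1$ does not occur for odd $k$. If $k=2$, then either $g(Y)=0$ and $m(\Gamma)\le9$, or $X=Y$ has genus one and $m(\Gamma)\le6$ by Theorem~\ref{Thm1}.
\end{proof}

\section{Explicit curves with large embedding dimension}\label{Sec:Examples}

We first complete the proof of Theorem~\ref{Thm3}. If $\Gamma$ is the complement of a free orbit of a finite group $G$ in a projective curve $X$, then $m(\Gamma)\ge m(\Gamma,G)\ge r(X,G)$. So it suffices to bound $r(X,G)$ from below.

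\begin{proposition}\label{Prop:Nine}
There is a hyperelliptic curve $X$ of genus $14$ with a group of automorphisms $G$ such that $r(X,G)\ge9$.
\end{proposition}

\begin{proof}
Let $G\subset\SL(2,\C)$ be the binary icosahedral group. Let $P(x,y)$ be a form of degree $30$ vanishing at the midpoints of the edges of the icosahedron. It is invariant, since $G$ is perfect. So $G$ acts, through $x$ and $y$, on the curve $X$ given by $z^2=P(x,y)$ in $\p(1,1,15)$. The element $-1$ acts as the hyperelliptic involution, and the action is faithful. The stabilizer of a Weierstrass point has order $4$ and contains $-1$. The stabilizer of a point above a vertex has order $5$.

Let $V$ be admissible, and let $V^+$ and $V^-$ be the eigenspaces of the element $-1$. By (A1) at a Weierstrass point, $V^+$ is a non-trivial $\mathfrak A_5$-module, so $\dim V^+\ge3$. By (A1) above a vertex, an element of order $5$ fixes a non-zero vector of $V^-$. The possible irreducible summands of $V^-$ are $\C^2$, its Galois conjugate, $\Sym^3\C^2$ and $\Sym^5\C^2$. On the first three, the eigenvalues of an element of order $5$ are primitive fifth roots of unity. Hence $\dim V^-\ge6$.
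\end{proof}

\begin{proposition}\label{Prop:Lower}
For each $k\ge3$, there is a projective curve $X$ of gonality $k$ with a finite group of automorphisms $G$ such that
\[r(X,G)\ge\begin{cases}\varphi(k)&\text{if $k$ is odd},\\ e\,\varphi(e)&\text{if $k=2e$ with $e$ odd},\\ 4e\,\varphi(e)&\text{if $k=2e$ with $e$ even}.\end{cases}\]
If $k$ is a power of $2$, one can take for $G$ a $2$-group.
\end{proposition}

When $k$ is a power of $2$, we have $4e\varphi(e)=k^2/2$. By Lemma~\ref{Lem:Smith}, this bound then holds for arbitrary actions on $\A^m$, as stated in Theorem~\ref{Thm3}.

\begin{proof}
We first define a group $G$ with a central cyclic subgroup $K=\langle c\rangle$ of order $e$. If $k$ is odd, we put $e=k$ and $G=K$. If $k=2e$, consider the Heisenberg group
\[H=\langle a,b,c\mid[a,b]=c,\ [a,c]=[b,c]=c^e=1\rangle\]
and its automorphism $\sigma\colon(a,b,c)\mapsto(b,a^{-1},c)$ of order $4$. The elements $a^e$ and $b^e$ are central. Put $\eta=c^{e/2}$ if $e$ is even, and $\eta=1$ otherwise. The central subgroup $N=\langle a^{2e}\eta,b^{2e}\eta\rangle$ is invariant under $\sigma$ and meets $\langle c\rangle$ trivially. We set
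\[G=(H/N)\rtimes\langle\sigma\rangle.\]
This group has order $16e^3$.

In the even case, let $S$ be a non-zero $G$-module on which $c$ acts by a primitive $e$-th root of unity. Since $c$ is a commutator in $H$, taking determinants shows that every $H$-submodule of $S$ has dimension divisible by $e$. If $e$ is even, then $a^e$ and $b^e$ have square $-1$ on $S$. Their four joint eigenspaces, with eigenvalues $(\pm\mathbf i,\pm\mathbf i)$, are $H$-submodules. They are permuted transitively by $\sigma^{-1}$, according to $(\lambda,\mu)\mapsto(\mu,-\lambda)$. So $\dim S\ge e$, and $\dim S\ge4e$ if $e$ is even.

We now construct $X$. Fix a large integer $n$. Form a list of elements of $G$ by writing down $n$ times the pair $c^j,c^{-j}$, for each $j\in(\Z/e\Z)^*$. If $k$ is even, append $\sigma$, $a\sigma$ and $(\sigma a\sigma)^{-1}$. The elements of the list generate $G$ and their product is $1$. By the Riemann existence theorem, they are the local monodromies of a connected Galois covering $X\to\p^1$ with group $G$. Put $Y=X/K$. If $k$ is odd, then $Y=\p^1$. If $k$ is even, the Galois covering $Y\to\p^1$ has three branch points, with indices $4,4,2$, so $g(Y)=1$.

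Every faithful character of $K$ occurs on the tangent line at some fixed point of $K$ in $X$. By (A2), an admissible module has a non-zero eigenspace for each of these $\varphi(e)$ characters. The eigenspaces are $G$-submodules, and the bounds on $r(X,G)$ follow.

It remains to compute the gonality. Let $f$ be a non-constant function on $X$ of degree at most $2e$, and let $Z$ be the curve with function field $\C(Y)(f)$. By the Castelnuovo--Severi inequality, $g(Z)\le e+(e-1)(2e-1)$. If $Z\ne Y$, then $Z\to Y$ is ramified at $n$ points at least, so $2g(Z)-2\ge n-2e$. For large $n$ this is impossible, and $f\in\C(Y)$. The gonality of $X$ is therefore $e$ times that of $Y$, which is $k$.
\end{proof}

Our last example shows that both values allowed by Theorem~\ref{Thm2} occur within a single topological type.

\begin{proposition}\label{Prop:PlusOne}
Let $n\ge3$ and $G=(\Z/2\Z)^n$. There are smooth affine curves $\Gamma_1,\Gamma_2$ with automorphism group $G$, related by an equivariant orientation-preserving diffeomorphism, such that $m(\Gamma_1)=n$ and $m(\Gamma_2)=n+1$.
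\end{proposition}

\begin{proof}
Both actions will be free. Admissible modules are then the faithful ones, so $r(\Gamma_i,G)=n$ and $n\le m(\Gamma_i,G)\le n+1$.

Let $D\subset\p^n$ be a non-degenerate smooth curve of positive genus. Choose general coordinates $x_0,\dots,x_n$, and put $t_i=x_i/x_0$. Then $D$ meets the coordinate hyperplanes transversally and in disjoint sets, and $\C(D)=\C(t_2,\dots,t_n)$. Let $B=D\cap(\C^*)^n$, and let $\Gamma\subset(\C^*)^n$ be the covering of $B$ given by $s_i^2=t_i$. It is irreducible, because each $t_i$ has a simple zero at which the others are invertible. The group $G$ acts freely on $\Gamma$ by sign changes. The completion $X$ of $\Gamma$ is ramified over $D$, so $\Aut(X)$ is finite.

The functions
\[(u_1,\dots,u_n)=(s_2^2/s_1,\ 1/s_2,\dots,\ 1/s_n)\]
are coordinates on the torus, and one of them has a pole at each point of $X\setminus\Gamma$. So they define an equivariant closed embedding $\Gamma\to\A^n$.

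Let $x\in\Gamma$ be general. For $\alpha\in\Aut(X)\setminus G$, the point $\alpha(x)$ lies in $\Gamma$, and the map $(u_2^2,\dots,u_n^2)$ separates it from $x$. Choose a non-zero function $h$ on $\Gamma$, polynomial in $u_2^2,\dots,u_n^2$, that vanishes at $x$ and at none of these points $\alpha(x)$. The curve $\Gamma_1=\Gamma\setminus\{h=0\}$ then has automorphism group $G$. The algebra $\C[u_1/h,u_2,\dots,u_n]$ contains $h$ and $u_1$, hence $\cO(\Gamma)$, hence $1/u_1$ and $1/h$. It is thus equal to $\cO(\Gamma_1)$, and $m(\Gamma_1)=n$.

We now move the punctures. Choose a very general subset $\Lambda_0\subset D$ with as many points as $D\setminus B$. Transport the covering $\Gamma\to B$ by an orientation-preserving diffeomorphism $B\to D\setminus\Lambda_0$. This gives an algebraic $G$-covering $X'\to D$, unramified outside $\Lambda_0$. Enlarge $\Lambda_0$ to a set $\Lambda$ by adding one very general point for each orbit in $\Gamma\setminus\Gamma_1$, and let $\Gamma_2\subset X'$ be the preimage of $D\setminus\Lambda$. After an isotopy matching the added points, the diffeomorphism lifts to an equivariant diffeomorphism $\Gamma_1\to\Gamma_2$. Each element of the finite set $\Aut(X')\setminus G$ sends a point lying above an added point into $\Gamma_2$, so $\Aut(\Gamma_2)=G$.

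As $D$ has positive genus and $\Lambda$ is very general, no non-zero principal divisor is supported on $\Lambda$. So all units on $D\setminus\Lambda$ are constant. Suppose that $\Gamma_2$ embeds equivariantly into a $G$-module of dimension $n$. In a suitable basis, $G$ is the group of all sign changes. Since it acts freely on $\Gamma_2$, no coordinate vanishes at a point of $\Gamma_2$. The squares of the coordinates are then units on $D\setminus\Lambda$, hence constant, which is absurd. Thus $m(\Gamma_2)=n+1$.
\end{proof}

\end{document}
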